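\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theoremL}{Theorem}
\renewcommand{\thetheoremL}{\Alph{theoremL}}
\newtheorem{corollaryL}{Corollary}[theoremL]
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fm}{\mathfrak{m}}

\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Mult}{Mult}
\DeclareMathOperator{\Poly}{Poly}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Finiteness implies birationality]{Multipliers of polynomial maps at small cycles: finiteness implies birationality}
\author{Claude}
\date{Autonomous unpublished manuscript}


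\begin{abstract}
Let $\cP_{d}$ be the moduli space of polynomial maps of degree $d \geq 2$. Huguin proved that the multipliers at the cycles of periods $1$ and $2$ define a morphism on $\cP_{d}$ that is finite and birational onto its image. We give a short proof of this theorem that uses only textbook commutative algebra. It has two steps:
\begin{itemize}
\item Finiteness follows, by rescaling at two fixed points, from the fact that $h$ or $h - 1$ has a simple root for every nonconstant polynomial $h$.
\item Every finite morphism on $\cP_{d}$ that records the multipliers at the fixed points is birational onto its image, whatever its other coordinates are.
\end{itemize}
The second step appears to be new. It removes from the proof of birationality all computations with cycles of period $2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $d \geq 2$ be an integer, and let $\cP_{d}$ be the affine variety over $\Q$ that parametrizes polynomials of degree $d$ up to affine conjugacy. If $x$ is a periodic point of period $p$ for a polynomial $g$, its \emph{multiplier} is $(g^{\circ p})'(x)$. The elementary symmetric functions of the multipliers at the cycles of a given period are regular functions on $\cP_{d}$. Those for the periods $1, \dotsc, P$ are the coordinates of the \emph{multiplier spectrum morphism} $\Mult_{d}^{(P)}$, whose scheme-theoretic image is denoted by $\Sigma_{d}^{(P)}$.

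The purpose of this article is to give a simple proof of the following result.

\begin{maintheorem}[Huguin~\cite{Hug24}]
For every $d \geq 2$, the morphism $\Mult_{d}^{(2)} \colon \cP_{d} \to \Sigma_{d}^{(2)}$ is finite and birational. For $d \in \{2, 3\}$, the morphism $\Mult_{d}^{(1)} \colon \cP_{d} \to \Sigma_{d}^{(1)}$ is an isomorphism.
\end{maintheorem}

The assertion for $d \in \{2, 3\}$ is a classical computation. In earlier work, finiteness and birationality have unrelated proofs. Here the second is deduced from the first.

\subsection{Finiteness and multipliers at small cycles}

Integrality can be tested on valuation rings, and this reduces finiteness to a statement about a single polynomial.

\begin{theoremL}
\label{theorem:repelling}
Let $\Omega$ be an algebraically closed field and $\cO$ a valuation ring of $\Omega$ containing $\Q$. Suppose that $g \in \Omega[z]$ fixes $0$ and $1$ and that $g \notin \cO[z]$. Then $g^{\circ 2}$ has a fixed point $x \in \Omega$ such that $(g^{\circ 2})'(x) \notin \cO$.
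\end{theoremL}

\begin{corollaryL}
\label{corollary:finite}
The morphism $\Mult_{d}^{(2)}$ is finite.
\end{corollaryL}

Only the proof is new here. Huguin~\cite[Theorem~B]{Hug24} obtained a quantitative form of Theorem~\ref{theorem:repelling} for non-Archimedean absolute values, together with its complex analogue. He studies sublevel sets of Green functions, using moduli of annuli and a two-islands lemma that he attributes to Buff. He also sketches a second proof, which counts critical points of rescaling limits of periods $1$ and $2$. Favre~\cite{Fav25} proved properness by a counting argument of this kind on the Berkovich line.

We keep the combinatorial idea of Huguin's first proof: out of two regions, either one covers itself univalently or each covers the other univalently. However, our two regions are just the points $0$ and $1$ of the residue field, so the two-islands lemma becomes the classical Lemma~\ref{lemma:simple} and no geometry is needed. The device of rescaling the source variable and using a simple root of the limit comes from the theory of normal families, where Zalcman's lemma~\cite{Zal75} is used in this way to find repelling cycles (see Schwick~\cite{Sch97} and Bergweiler's survey~\cite{Ber06}).

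\subsection{Birationality as a consequence of finiteness}

Our main contribution is the next statement, which we have not found in the literature. It does not mention cycles of period $2$.

\begin{theoremL}
\label{theorem:birational}
Let $\Psi \colon \cP_{d} \to \mathbb{A}^{n}$ be any morphism over $\Q$ such that $\bigl( \Mult_{d}^{(1)}, \Psi \bigr) \colon \cP_{d} \to \mathbb{A}^{d} \times \mathbb{A}^{n}$ is finite. Then $\bigl( \Mult_{d}^{(1)}, \Psi \bigr)$ is birational onto its image.
\end{theoremL}

The reason is unique factorization. If a monic polynomial has fixed points $z_{1}, \dotsc, z_{d}$ with multipliers $\lambda_{1}, \dotsc, \lambda_{d}$, then $\lambda_{i} - 1 = \prod_{j \neq i} (z_{i} - z_{j})$. Hence $z_{i} - z_{j}$ is the greatest common divisor of $\lambda_{i} - 1$ and $\lambda_{j} - 1$. Finiteness lets us compare this factorization with the one given by any other point of the generic fiber.

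Birationality of $\Mult_{d}^{(2)}$ was conjectured by Hutz and Tepper~\cite{HT13}, who verified it for $d \leq 5$. Huguin's proof is local near $z^{d}$. It combines Fujimura's bound on the fibers of $\Mult_{d}^{(1)}$~\cite{Fuj07}, Gorbovickis's formulas for derivatives of multipliers~\cite{Gor16} and a trigonometric study of a Jacobian matrix. None of these is used below.

\begin{remark}
Finiteness cannot be weakened to generic finiteness in Theorem~\ref{theorem:birational}, since $\Mult_{d}^{(1)}$ has degree $(d - 2)!$ onto $\Sigma_{d}^{(1)}$ (see~\cite{Fuj07} and~\cite{Sug17}).
\end{remark}

\subsection{Related results for rational maps}

For rational maps, McMullen~\cite{McM87} showed that the full multiplier spectrum is quasifinite away from the flexible Latt\`{e}s maps. Ji and Xie~\cite{JX23} showed that it is generically injective, both for rational maps and for polynomials. Zhang~\cite{Zha26} recently proved that periods $1$ and $2$ suffice for generic injectivity, in every characteristic other than $2$. He expands the multipliers of the $2$-cycles along a degeneration and reconstructs the fixed points from the subleading terms. He notes that this method adapts to polynomials, where it gives birationality but not finiteness.

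Our arguments are confined to polynomials in characteristic $0$. They prove the Main Theorem in full, but they do not give the sharp growth rates of multipliers that are also obtained in~\cite{Hug24}.

\subsection{Outline of the paper}

Section~\ref{section:prelim} restates the Main Theorem in terms of rings and settles the degrees $2$ and $3$. Section~\ref{section:finite} contains the proofs of Theorem~\ref{theorem:repelling} and Corollary~\ref{corollary:finite}. Section~\ref{section:birational} contains those of Theorem~\ref{theorem:birational} and the Main Theorem.

\section{The moduli space and its multiplier algebras}
\label{section:prelim}

\subsection{Facts from algebra}

Besides Galois theory and the basic properties of integral extensions, we use three standard facts.
\begin{enumerate}
\item[(F1)] A valuation ring of a field $\Omega$ is a subring $\cO$ that contains $x$ or $x^{-1}$ for each $x \in \Omega^{*}$. It is local and integrally closed. The integral closure in $\Omega$ of any subring is the intersection of the valuation rings of $\Omega$ that contain this subring \cite[Proposition~5.18 and Corollary~5.22]{AM69}.
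\item[(F2)] If $S$ is an integrally closed domain and an element of a field extension of $\Frac(S)$ is integral over $S$, then its minimal polynomial over $\Frac(S)$ has coefficients in $S$ \cite[Proposition~5.15]{AM69}.
\item[(F3)] If $\Omega/L$ is an algebraic extension of fields of characteristic $0$, then every derivation of $L$ extends uniquely to a derivation of $\Omega$ \cite[Chapter~VIII, Section~5]{Lan02}. In particular, a derivation of $\Omega$ that vanishes on $L$ is zero.
\end{enumerate}

\subsection{The multiplier algebras}

Let $\Poly_{d}$ be the variety of polynomials $a_{d} z^{d} + \dotsb + a_{0}$ with $a_{d} \neq 0$, on which the affine group $\Aff$ acts by conjugation. The moduli space is
\[ \cP_{d} = \Spec(R), \quad \text{where} \quad R = \Q\bigl[ a_{0}, \dotsc, a_{d}, a_{d}^{-1} \bigr]^{\Aff}. \]
Let $g$ be a polynomial of degree $d$ over an algebraically closed field of characteristic $0$. Its first two \emph{multiplier polynomials} are the monic polynomials given by
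\[ \chi_{g}^{(1)}(\lambda) = \prod_{x} \bigl( \lambda - g'(x) \bigr) \quad \text{and} \quad \chi_{g}^{(2)}(\lambda)^{2} = \prod_{y} \bigl( \lambda - (g^{\circ 2})'(y) \bigr). \]
Here $x$ runs over the roots of $g(z) - z$ and $y$ over those of $(g^{\circ 2}(z) - z)/(g(z) - z)$, with multiplicities. Thus:
\begin{equation}
\label{equation:roots}
\parbox{0.8\textwidth}{if $g^{\circ 2}(x) = x$, then $(g^{\circ 2})'(x)$ is either a root of $\chi_{g}^{(2)}$ or the square of a root of $\chi_{g}^{(1)}$.}
\end{equation}

As functions of $g$, the coefficients of the multiplier polynomials are elements of $R$ (see~\cite{MP94} and~\cite[Section~4.5]{Sil07}). For $P \in \{1, 2\}$, the coordinates of $\Mult_{d}^{(P)}$ are by definition the nonleading coefficients of the $\chi^{(p)}$ with $p \leq P$, up to sign. Let $R^{(P)} \subseteq R$ be the $\Q$-algebra that they generate, so that $\Sigma_{d}^{(P)} = \Spec(R^{(P)})$. The Main Theorem says that $R$ is a finite $R^{(2)}$-module, that $\Frac(R) = \Frac(R^{(2)})$, and that $R = R^{(1)}$ if $d \leq 3$.

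\subsection{Fixed points as coordinates}

As is usual in the study of $\Mult_{d}^{(1)}$ (see~\cite{HT13} and~\cite{Sug17}), we parametrize polynomials by their fixed points. Put $z_{1} = 0$, let $z_{2}, \dotsc, z_{d}$ be indeterminates, and set
\[ S = \Q[z_{2}, \dotsc, z_{d}] \quad \text{and} \quad f(z) = z + \prod_{i = 1}^{d} (z - z_{i}) \in S[z]. \]
The letter $f$ always denotes this polynomial. As $f$ is monic, $r \mapsto r(f)$ is a homomorphism from $R$ to $S$. It is injective, because every complex polynomial of degree $d$ is conjugate to a monic polynomial fixing $0$, that is, to a specialization of $f$. We use it to regard $R$ as a subring of $S$:
\[ R^{(1)} \subseteq R^{(2)} \subseteq R \subseteq S. \]

\subsection{Degrees two and three}

The following is well known (compare~\cite[Appendix~A]{Mil92} and~\cite[Section~2.3]{Hug24}).

\begin{proposition}
\label{proposition:small}
If $d \in \{2, 3\}$, then $R = R^{(1)}$.
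\end{proposition}

\begin{proof}
Every complex quadratic polynomial is conjugate to some $z^{2} + b$, so restriction to this family embeds $R$ in $\Q[b]$ when $d = 2$. The product of the two fixed-point multipliers is $4 b$. Hence the image of $R^{(1)}$ is already $\Q[b]$.

Likewise, when $d = 3$, restriction to the family $z^{3} + a z + b$ embeds $R$ in $\Q[a, b]$. The image lies in $\Q[a, b^{2}]$, since conjugation by $-z$ changes the sign of $b$. The fixed-point multipliers are the numbers $3 x^{2} + a$, where $x^{3} + (a - 1) x + b = 0$. Their sum is $6 - 3 a$ and their product is $27 b^{2} + a (2 a - 3)^{2}$. Hence the image of $R^{(1)}$ is already $\Q[a, b^{2}]$.
\end{proof}

\section{Integrality of the fixed points over the multipliers at small cycles}
\label{section:finite}

\subsection{Two facts about roots}

Let $\Omega$ and $\cO$ be as in Theorem~\ref{theorem:repelling}. Denote by $\fm$ the maximal ideal of $\cO$ and by a bar the reduction modulo $\fm$. The residue field $k = \cO/\fm$ has characteristic $0$.

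\begin{lemma}
\label{lemma:lift}
If $h \in \cO[T]$ and $\bar{h} \neq 0$, then $\bar{h}$ splits over $k$, and each of its roots is the reduction of a root of $h$ in $\cO$. In particular, $k$ is algebraically closed.
\end{lemma}

\begin{proof}
Separating the roots of $h$ that lie in $\cO$ from the others, write
\[ h = c \prod_{i} (T - x_{i}) \prod_{j} (1 - m_{j} T), \quad \text{with } c \in \Omega, \ x_{i} \in \cO, \ m_{j} \in \fm. \]
The polynomial $h/c \in \cO[T]$ reduces to $\prod_{i} (T - \bar{x}_{i})$, so one of its coefficients is a unit. Therefore $c \in \cO$ and $\bar{h} = \bar{c} \prod_{i} (T - \bar{x}_{i})$.
\end{proof}

\begin{lemma}
\label{lemma:simple}
If $h \in k[T]$ is not constant, then $h$ or $h - 1$ has a simple root.
\end{lemma}

\begin{proof}
Let $e = \deg(h)$. A root of $h$ or $h - 1$ of multiplicity $m \geq 2$ is a root of $h'$ of multiplicity $m - 1 \geq m/2$. If there were no simple root, then $h'$ would have at least $e/2 + e/2$ roots, counted with multiplicity. But $h'$ has degree $e - 1$.
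\end{proof}

\subsection{Proof of Theorem~\ref{theorem:repelling}}

We rescale $g$ at its two given fixed points and then compose the rescaled maps.

\begin{proof}[Proof of Theorem~\ref{theorem:repelling}]
Let $a \in \{0, 1\}$. Since $\Omega$ is algebraically closed, we can write $g(a + T) = a + \sum_{j \geq 1} (t_{j} T)^{j}$ with $t_{j} \in \Omega$. Among the finitely many nonzero $t_{j}$, choose one of least valuation, and let $\rho_{a}$ be its inverse. Then all the $t_{j} \rho_{a}$ lie in $\cO$ and one of them is $1$. Hence
\[ g_{a}(T) = g(a + \rho_{a} T) \]
lies in $\cO[T]$ and has nonconstant reduction. As $g \notin \cO[z]$, some $t_{j}$ is not in $\cO$, and so $\rho_{a} \in \fm$.

By Lemma~\ref{lemma:simple}, there is a map $s \colon \{0, 1\} \to \{0, 1\}$ such that $\bar{g}_{a} - s(a)$ has a simple root for each $a$. Either $s$ has a fixed point or it exchanges $0$ and $1$. In both cases there are $a, b \in \{0, 1\}$, possibly equal, such that
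\[ \bar{g}_{a} - b \quad \text{and} \quad \bar{g}_{b} - a \quad \text{each have a simple root.} \]

By Lemma~\ref{lemma:lift}, there is $\xi \in \cO$ such that $g_{a}(\xi) = b$ and $u = g_{a}'(\xi)$ is a unit. Put $\ell(T) = a + \rho_{a} (\xi + \rho_{b} T)$. Taylor's formula at $\xi$ gives
\[ g\bigl( \ell(T) \bigr) = g_{a}(\xi + \rho_{b} T) = b + \rho_{b} h(T), \quad \text{with } h \in \cO[T] \text{ and } \bar{h} = \bar{u} T. \]
Consequently, the polynomial
\[ H(T) = g^{\circ 2}\bigl( \ell(T) \bigr) - \ell(T) = g_{b}\bigl( h(T) \bigr) - \ell(T) \]
lies in $\cO[T]$, and its reduction $\bar{g}_{b}(\bar{u} T) - a$ has a simple root. By Lemma~\ref{lemma:lift} again, there is $\eta \in \cO$ such that $H(\eta) = 0$ and $H'(\eta)$ is a unit. The point $x = \ell(\eta)$ is fixed by $g^{\circ 2}$, and
\[ (g^{\circ 2})'(x) - 1 = \frac{H'(\eta)}{\rho_{a} \rho_{b}} \notin \cO. \qedhere \]
\end{proof}

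\subsection{A consequence of Theorem~\ref{theorem:repelling}}

The next statement contains Corollary~\ref{corollary:finite}.

\begin{proposition}
\label{proposition:integral}
The rings $S$ and $R$ are finite $R^{(2)}$-modules.
\end{proposition}

\begin{proof}
Let $\Omega$ be an algebraic closure of $\Frac(S)$. Suppose that some $z_{i}$ is not integral over $R^{(2)}$. By~(F1), there is a valuation ring $\cO$ of $\Omega$ that contains $R^{(2)}$ but not $z_{i}$. The polynomial $g(z) = f(z_{i} z)/z_{i}$ fixes $0$ and $1$, and its leading coefficient $z_{i}^{d - 1}$ is not in $\cO$. Since $g$ is conjugate to $f$, the monic polynomials $\chi_{g}^{(1)}$ and $\chi_{g}^{(2)}$ have coefficients in $R^{(2)}$, so their roots lie in $\cO$. By~\eqref{equation:roots}, this contradicts Theorem~\ref{theorem:repelling}.

Thus all the $z_{i}$ are integral over $R^{(2)}$, and $S$ is a finite $R^{(2)}$-module. So is its submodule $R$, because $R^{(2)}$ is Noetherian.
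\end{proof}

\section{Birationality of finite morphisms that record the multipliers at the fixed points}
\label{section:birational}

In this section, $\Omega$ is an algebraic closure of $K = \Frac(S)$, and $\overline{\Q}$ is the algebraic closure of $\Q$ in $\Omega$. For $i \in \{1, \dotsc, d\}$, put
\[ \pi_{i} = f'(z_{i}) - 1 = \prod_{j \neq i} (z_{i} - z_{j}) \in S. \]

\subsection{Homogeneity}

By~(F3), the Euler derivation $\sum_{i \geq 2} z_{i} \, \partial/\partial z_{i}$ of $K$ extends to a derivation $E$ of $\Omega$. It multiplies each homogeneous element of $S$ by its degree. In particular, $E(\pi_{i}) = (d - 1) \pi_{i}$, and the only elements of $S$ killed by $E$ are the constants.

\begin{lemma}
\label{lemma:commute}
Every automorphism $\gamma$ of $\Omega$ that permutes $\pi_{1}, \dotsc, \pi_{d}$ commutes with $E$.
\end{lemma}

\begin{proof}
We first check the known fact that $\pi_{2}, \dotsc, \pi_{d}$ are algebraically independent. For $i \geq 2$, the leading monomial of $\pi_{i}$ in the lexicographic order with $z_{d} > \dotsb > z_{2}$ is $z_{i}^{i - 1} z_{i + 1} \dotsm z_{d}$. These exponents form a triangular matrix with nonzero diagonal entries. Hence distinct monomials in $\pi_{2}, \dotsc, \pi_{d}$ have distinct leading monomials, and so they are linearly independent over $\Q$.

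As $\Omega$ has transcendence degree $d - 1$, it is therefore algebraic over $\Q(\pi_{1}, \dotsc, \pi_{d})$. The derivations $E$ and $\gamma^{-1} E \gamma$ both send each $\pi_{i}$ to $(d - 1) \pi_{i}$, so they are equal by~(F3).
\end{proof}

\begin{lemma}
\label{lemma:constant}
Let $c \in \Omega$ satisfy $E(c) = 0$. Suppose that $\alpha c$ and $\beta c$ are integral over $S$ for some nonzero $\alpha, \beta \in S$ with no common irreducible factor. Then $c \in \overline{\Q}$.
\end{lemma}

\begin{proof}
Let $T^{N} + \sum_{m = 1}^{N} e_{m} T^{N - m}$ be the minimal polynomial of $c$ over $K$. The minimal polynomials of $\alpha c$ and $\beta c$ have coefficients $\alpha^{m} e_{m}$ and $\beta^{m} e_{m}$, which lie in $S$ by~(F2). So the reduced denominator of $e_{m}$ divides both $\alpha^{m}$ and $\beta^{m}$, and hence $e_{m} \in S$.

Applying $E$ to the minimal equation of $c$ gives $\sum_{m = 1}^{N} E(e_{m}) c^{N - m} = 0$. This is an equation over $K$ of degree less than $N$, so $E(e_{m}) = 0$ for all $m$. Therefore all the $e_{m}$ lie in $\Q$.
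\end{proof}

\subsection{Proofs of Theorem~\ref{theorem:birational} and the Main Theorem}

We show that every Galois conjugate of $f$ over the function field of the image is affinely conjugate to $f$.

\begin{proof}[Proof of Theorem~\ref{theorem:birational}]
Let $R_{\Psi} \subseteq R$ be the algebra generated by $R^{(1)}$ and the coordinates of $\Psi$. By hypothesis $R$ is integral over $R_{\Psi}$, and by Proposition~\ref{proposition:integral} $S$ is integral over $R$. So $S$ is integral over $R_{\Psi}$, and $\Omega$ is an algebraic closure of $\Frac(R_{\Psi})$. We must prove that $R \subseteq \Frac(R_{\Psi})$. By Galois theory, it suffices to show that every automorphism $\gamma$ of $\Omega$ that fixes $R_{\Psi}$ pointwise also fixes $R$ pointwise.

Such a $\gamma$ fixes the coefficients of $\chi_{f}^{(1)}(\lambda) = \prod_{i} (\lambda - 1 - \pi_{i})$. Hence there is a permutation $\tau$ such that $\gamma(\pi_{\tau(i)}) = \pi_{i}$ for all $i$. Setting $y_{i} = \gamma(z_{\tau(i)})$, we get
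\begin{equation}
\label{equation:products}
\prod_{j \neq i} (y_{i} - y_{j}) = \prod_{j \neq i} (z_{i} - z_{j}) \quad \text{for all } i \in \{1, \dotsc, d\}.
\end{equation}
The $y_{i}$ are pairwise distinct. Like the $z_{i}$, they are integral over $R_{\Psi}$, and hence over $S$. Moreover, $E(y_{i}) = y_{i}$ by Lemma~\ref{lemma:commute}.

For $i \neq j$, put
\[ c_{ij} = \frac{z_{i} - z_{j}}{y_{i} - y_{j}}, \quad \alpha = \prod_{m \neq i, j} (z_{i} - z_{m}), \quad \beta = \prod_{m \neq i, j} (z_{j} - z_{m}). \]
The quotient rule gives $E(c_{ij}) = 0$. The polynomials $\alpha$ and $\beta$ have no common irreducible factor, since differences attached to distinct pairs of indices are nonproportional linear forms. By~\eqref{equation:products} for the indices $i$ and $j$,
\[ \alpha c_{ij} = \prod_{m \neq i, j} (y_{i} - y_{m}) \quad \text{and} \quad \beta c_{ij} = \prod_{m \neq i, j} (y_{j} - y_{m}), \]
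and these are integral over $S$. By Lemma~\ref{lemma:constant}, we conclude that $c_{ij} \in \overline{\Q}^{*}$.

For distinct $i, j \geq 2$, the identity $y_{i} - y_{j} = (y_{i} - y_{1}) - (y_{j} - y_{1})$ reads
\[ c_{ij}^{-1} (z_{i} - z_{j}) = c_{i1}^{-1} z_{i} - c_{j1}^{-1} z_{j}. \]
As $z_{i}$ and $z_{j}$ are linearly independent over $\overline{\Q}$, this forces $c_{i1} = c_{j1}$. Thus, with $\omega = c_{21}^{-1}$ and $\phi(z) = \omega z + y_{1}$, we have $y_{i} = \phi(z_{i})$ for all $i$. Then~\eqref{equation:products} gives $\omega^{d - 1} = 1$.

Applying $\gamma$ to the coefficients of $f$ yields the polynomial $f^{\gamma}(z) = z + \prod_{i} (z - y_{i})$, and
\[ f^{\gamma}\bigl( \phi(z) \bigr) = \phi(z) + \omega^{d} \prod_{i} (z - z_{i}) = \phi\bigl( f(z) \bigr). \]
So $f^{\gamma}$ is affinely conjugate to $f$. Every $r \in R$ has rational coefficients and is invariant under conjugation, so $\gamma(r(f)) = r(f^{\gamma}) = r(f)$, as required.
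\end{proof}

\begin{proof}[Proof of the Main Theorem]
The morphism $\Mult_{d}^{(2)}$ is finite by Proposition~\ref{proposition:integral}. It has the form $\bigl( \Mult_{d}^{(1)}, \Psi \bigr)$, so it is birational onto $\Sigma_{d}^{(2)}$ by Theorem~\ref{theorem:birational}. The assertion for $d \in \{2, 3\}$ is Proposition~\ref{proposition:small}.
\end{proof}

\end{document}
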